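# Domination in Multiple-Interval Graphs and Their Complements: The Boundary of Tractability

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $k$-DOMINATING SET, $k$-CONNECTED DOMINATING SET, $k$-DOMINATING CLIQUE, $k$-INDEPENDENT DOMINATING SET, and $k$-PERFECT CODE in $t$-interval graphs, $t$-track interval graphs, their unit subclasses, and the complements of these four classes. For every $t\ge 2$ we classify each problem in each class as polynomial or W[1]-complete, except for the last two problems in the single class of co-2-track interval graphs. In particular, $k$-INDEPENDENT DOMINATING SET and $k$-PERFECT CODE are W[1]-hard in co-unit 2-interval graphs. Also, $k$-DOMINATING SET is W[1]-hard in co-2-track and co-unit 3-track interval graphs, but polynomial in co-unit 2-track interval graphs. This answers the explicit questions on domination posed by Jiang and Zhang. We also extend their W[1]-membership theorem from constant $t$ to the combined parameter $k+t$.

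## 1 Introduction

A *$t$-interval graph* is the intersection graph of sets that each consist of $t$ disjoint intervals of a line. In a *$t$-track interval graph*, each set consists instead of one interval on each of $t$ separate lines, the *tracks*. Either kind of graph is *unit* if all the intervals can be given the same length. The prefix *co-* denotes complements. Each $t\ge2$ thus gives eight classes, which we call the *standard classes*. Each of them grows with $t$. A track class is contained in the corresponding interval class, and a unit class in the corresponding unrestricted class.

A vertex set is *dominating* if it meets every closed neighborhood, and is a *perfect code* if it meets every closed neighborhood exactly once. The problem $k$-DOMINATING SET (DS) asks for a dominating set of size at most $k$. In $k$-CONNECTED DOMINATING SET (CDS), $k$-DOMINATING CLIQUE (DC), and $k$-INDEPENDENT DOMINATING SET (IDS), the set must also be connected, a clique, or independent, respectively. The problem $k$-PERFECT CODE (PC) asks for a perfect code of size $k$. The parameter is $k$ unless stated otherwise, and the input includes a representation of the appropriate kind.

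Fellows et al. [10] proved that DS is W[1]-hard in 2-interval graphs, and Jiang [15] extended this to unit 2-track interval graphs. Jiang and Zhang [16] proved W[1]-hardness for IDS and PC in unit 2-track interval graphs, for CDS and DC in unit 3-track interval graphs, and for DS, CDS, and DC in co-3-track interval graphs. They also placed DS, CDS, DC, and IDS in W[1] for each constant $t$. They asked whether DS stays hard in co-2-track or co-unit 3-track interval graphs, and whether IDS and PC are hard in co-$t$-interval graphs for some constant $t$. Francis, Gonçalves, and Ochem [12] later proved that minimum domination and independent domination are APX-hard in co-2-interval, co-unit 3-interval, and co-unit 4-track interval graphs, among other classes. This does not decide the parameterized questions.

Our main theorem answers these questions as part of a classification.

**Theorem 1.** *For every fixed $t\ge2$, the five problems have the following complexities in the standard classes. Here W means W[1]-complete and P means solvable in polynomial time.*

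| Class | DS | CDS | DC | IDS | PC |
|---|---|---|---|---|---|
| 2-track, unit or not | W† | W | P | W† | W† |
| 2-interval, unit or not | W† | W | W | W† | W† |
| $t$-track or $t$-interval, unit or not, $t\ge3$ | W† | W† | W† | W† | W† |
| co-unit 2-track | P | P | P | P | P |
| every other co-unit class | W | W | P | W | W |
| co-2-track | W | W | W | open | open |
| co-2-interval | W | W | W | W | W |
| co-$t$-track or co-$t$-interval, $t\ge3$ | W† | W† | W† | W | W |

The entries marked † are from [15, 16]. The classification is complete for DS, CDS, and DC. We have not settled the two entries marked open.

The remaining hardness entries follow by inclusion from the next two theorems.

**Theorem 2.** *CDS is W[1]-hard in unit 2-track interval graphs. DC is W[1]-hard in unit 2-interval graphs. DS, CDS, and DC are W[1]-hard in co-2-track interval graphs.*

**Theorem 3.** *DS, CDS, IDS, and PC are W[1]-hard in co-unit 2-interval graphs and in co-unit 3-track interval graphs, even if the graph is bipartite.*

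The polynomial entries show where these results must stop.

**Theorem 4.** *The following are solvable in polynomial time:*

1. *DS, CDS, IDS, and PC in co-2-track interval graphs with unit intervals on at least one track;*
2. *DC in 2-track interval graphs;*
3. *DC in co-unit $t$-interval graphs, for every fixed $t$.*

PC belongs to W[1] in general graphs [7]. For the other four problems, the membership proof in [16] uses a table of size $n^{\Theta(t)}$ for an $n$-vertex graph. De Berg, Kisfaludi-Bak, and Woeginger [3] extended membership for DS to intersection graphs of semi-algebraic sets, again with a constant number of real parameters per set. We show that $t$ need not be constant.

**Theorem 5.** *DS, CDS, DC, and IDS in $t$-interval graphs and co-$t$-interval graphs belong to W[1] with parameter $k+t$.*

This completes Theorem 1. Our reductions also show that the exponent of exhaustive search is optimal, up to a constant factor, in $t$-interval and co-$t$-interval graphs for every $t\ge2$. For a related covering problem on unit 2-track intervals, Bonnet and Miltzow [5] ruled out the exponent $o(k/\log k)$.

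**Theorem 6.** *Under the Exponential Time Hypothesis, none of DS, CDS, DC, and IDS can be solved in time $f(k)n^{o(k)}$, for any computable $f$, in unit 2-interval graphs or in co-2-interval graphs.*

We reduce from $k$-MULTICOLORED CLIQUE: given a graph $G$ with color classes $V_1,\dots,V_k$, is there a clique with one vertex in each class? This problem is W[1]-hard [10]. Under the Exponential Time Hypothesis it has no $f(k)|G|^{o(k)}$ algorithm, by [8] and the parameter-preserving reduction from $k$-CLIQUE.

In the reductions we pad the color classes with isolated vertices and identify each with $[n]=\{1,\dots,n\}$, where $n\ge2$. All intervals are open, which is no restriction for finite families. Once a common length $L$ is fixed, we write $I(x)=(x,x+L)$, so that $I(x)$ meets $I(x')$ exactly when $|x-x'|<L$. An interval that we leave unspecified is placed away from all others.

## 2 Dominating Set, Connected Dominating Set, and Dominating Clique

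All parts of Theorem 2 come from one covering problem. It encodes a vertex by a pair of opposite thresholds, an idea used for stabbing squares by Giannopoulos et al. [13]; see also Dom, Fellows, and Rosamond [9].

*Vertex selection*: Each color $i$ has four variables. The variables $a_i,b_i$ are of the *first kind*, and $c_i,d_i$ are of the *second kind*. A *candidate* is a pair $(x,z)$ of a variable $x$ and a value $z\in[n]$.

*Validation*: A *test* is a disjunction of inequalities. The candidate $(x,z)$ *satisfies* a test if setting $x=z$ makes one of its inequalities true. We use the following tests.

1. For each $i$, the four tests $a_i<n+\frac12$, $\ b_i>\frac12$, $\ c_i<n+\frac12$, and $d_i>\frac12$.
2. For each $i$ and each $s\in\{\frac32,\frac52,\dots,n-\frac12\}$, the four tests
$$a_i>s\vee b_i<s,\qquad b_i>s\vee c_i<s,\qquad c_i>s\vee d_i<s,\qquad d_i>s\vee a_i<s.$$
3. For each $i<j$ and each nonadjacent pair $u\in V_i$, $v\in V_j$, the test
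$$a_i>u\ \vee\ b_i<u\ \vee\ c_j>v\ \vee\ d_j<v.$$

Every test is satisfied by some candidate. A *cover* is a set of candidates that together satisfy all tests.

**Lemma 1.** *$G$ has a multicolored clique if and only if there is a cover of size at most $4k$. Such a cover has exactly one candidate for each variable.*

*Proof.* The first group of tests forces exactly one value for each variable. The second group then says that $a_i\ge b_i\ge c_i\ge d_i\ge a_i$, that is, that these variables have a common value $z_i$. The third group then says that $z_1,\dots,z_k$ are pairwise adjacent. □

The part of a test that concerns variables of the first kind is either empty or has one of the forms
$$a_i<s,\qquad a_i>s\vee b_i<s,\qquad b_i>s, \tag{1}$$
where $0<s<n+1$. The same holds for the second kind, with $c_i,d_i$ in place of $a_i,b_i$.

**Complements of 2-Track Interval Graphs.** Number the candidates of the first kind from $1$ to $m=2kn$, by variable in the order $a_1,b_1,a_2,b_2,\dots$ and then by value. Number those of the second kind likewise. By (1), each test is satisfied by a range $[l,r]$ of candidates of the first kind and a range $[l',r']$ of the second kind. Write an empty range as $[2,1]$.

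Give candidate $p$ of the first kind the interval $(p,p+1)$ on track 1 and $(m+1-p,\,m+2-p)$ on track 2. Give candidate $p$ of the second kind the reflections of these intervals in $0$. Give a test the intervals
$$(-l',\,l)\ \text{ on track 1},\qquad \bigl(-(m+1-r'),\ m+1-r\bigr)\ \text{ on track 2}.$$
The candidates are pairwise disjoint, and all tests contain $0$. A test is disjoint from candidate $p$ of the first kind exactly when $l\le p\le r$, and similarly for the second kind.

In the complement, therefore, the candidates form a clique, the tests form an independent set, and each test is adjacent to the candidates that satisfy it. Every cover is a dominating clique. Conversely, any dominating set becomes a cover when each of its tests is replaced by a neighbor. With parameter $4k$, Lemma 1 gives the hardness of DS, CDS, and DC.

**Unit Intervals.** Let $L=2n$ and $o_i=10Li$. On track 1, give $(a_i,z)$ the interval $I(o_i+L+z)$ and give $(b_i,z)$ the interval $I(o_i+3L+z)$. According to its form in (1), give a test the interval
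$$I(o_i+s),\qquad I(o_i+2L+s),\qquad\text{or}\qquad I(o_i+4L+s).$$
Do the same for the second kind on track 2. A candidate now meets exactly the tests it satisfies, and candidates of different variables are disjoint. Each candidate still has one free interval. We use it in three ways.

*Dominating clique*: Put the two tracks far apart on one line, and take two new disjoint unit intervals $J,J'$. Let every free interval be $J$. Add a hub $J\cup J'$ and a vertex $w$ that uses $J'$. This is a unit 2-interval graph.

A cover together with the hub is a dominating clique. Conversely, a dominating clique contains the hub or $w$. It therefore contains no test, and its candidates form a cover. This proves the hardness of DC, with parameter $4k+1$.

*Connected dominating set*: Keep the two tracks. A *chain* is a sequence of new unit intervals in which only consecutive ones meet. For each variable $x$, take a chain $J_1,J_2,J_3,J_4$ on the track of its free intervals. Give $J_2$ to all candidates of $x$ and $J_3$ to a new *connector*. Give $J_1$ and $J_4$ to two new dummy vertices, one each.

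On each track take one more chain $J'_1,J'_2,J'_3$. The second interval of each connector is $J'_1$ on the appropriate track. A hub uses $J'_2$ on both tracks, and a last dummy uses $J'_3$ on track 1.

A cover of size $4k$, the connectors, and the hub form a connected dominating set of size $8k+1$. Conversely, the $8k+1$ dummies have disjoint closed neighborhoods, and these contain no test. A dominating set of size at most $8k+1$ has exactly one vertex in each of them. So it contains no test and at most $4k$ candidates, and these candidates form a cover. This completes the proof of Theorem 2.

*Independent dominating set*: For use in Theorem 6, delete the connectors, the hub, and their dummies from the last construction. A cover of size $4k$ is now an independent dominating set. As before, any dominating set of size at most $4k$ yields a cover.

## 3 Independent Dominating Set and Perfect Code

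We prove Theorem 3 in three steps. We first express $k$-MULTICOLORED CLIQUE by inequalities on the hexagonal lattice, then turn the inequalities into bipartite graphs, and finally represent the complements of these graphs. The grid of pairs, and the use of cyclic inequalities to force equality, follow Marx [17, 18]. Facing blocks of unit intervals were used to represent complements in [12].

**Networks.** A *network* is a digraph $\Gamma$ with the following data, for some integer $N$. Each node $u$ has a domain $[n_u]$, where $1\le n_u\le N$. Each arc $uv$ has two *labelings* $f_{uv}:[n_u]\to[N]$ and $g_{uv}:[n_v]\to[N]$. An assignment of values $z_u\in[n_u]$ is *feasible* if $f_{uv}(z_u)\ge g_{uv}(z_v)$ on every arc. It is *exact* if equality holds on every arc.

Let $e_1,e_2,e_3$ be the unit vectors of $\mathbb Z^3$, with indices taken modulo 3. The *honeycomb* has as *black* nodes the vectors of coordinate sum $0$, and as *white* nodes those of sum $1$. A black node $u$ is adjacent to the three nodes $u+e_d$. A network is *hexagonal* if its nodes are distinct black nodes and each arc is assigned its own white node, adjacent to both ends of the arc. In particular, each node is incident to at most three arcs.

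We may assume that $G$ has an edge between any two color classes.

**Lemma 2.** *In FPT time one can construct a hexagonal network, with a number of nodes bounded by a computable function of $k$, that has the following properties. If $G$ has a multicolored clique, then there is an exact assignment. If there is a feasible assignment, then $G$ has a multicolored clique.*

*Proof.* Let $N=n^2$. For $i\ne j$, let $S_{ij}$ be the set of adjacent pairs in $V_i\times V_j$, and let $S_{ii}=\{(z,z):z\in[n]\}$.

For each $(i,j)\in[k]^2$ take a directed 8-cycle, drawn as a small square at position $(i,j)$ with two nodes on each side. Its nodes have domain $S_{ij}$, numbered in a fixed order, and its arcs have identity labelings. Join the facing sides of squares $(i,j)$ and $(i,j+1)$ by two disjoint arcs in opposite directions, whose labelings return the first component of a pair. Join squares $(i,j)$ and $(i+1,j)$ in the same way, using the second component.

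In a feasible assignment, all nodes of a square hold the same pair. First components agree along rows, and second components agree along columns. The diagonal squares then ensure that square $(i,j)$ holds $(z_i,z_j)$ for some $z_1,\dots,z_k$, and these vertices form a clique. Conversely, a clique gives an exact assignment in this way.

The underlying graph depends only on $k$, is planar, and has maximum degree at most three. Every such graph has a subdivision in the honeycomb, since planar graphs are minors of the honeycomb and subcubic minors are topological minors.

We also need the original nodes to be black. Write $[x,y]$ for the black node $(-x,-y,x+y)$ and $\langle x,y\rangle$ for $[x,y]+e_3$. The neighbors of $\langle x,y\rangle$ are $[x,y]$, $[x+1,y]$, and $[x,y+1]$. Consider the three paths
$$\begin{aligned}
&[1,0],\ \langle0,0\rangle,\ [0,1];\\
&[1,0],\ \langle1,0\rangle,\ [2,0],\ \langle2,0\rangle,\ [2,1],\ \langle2,1\rangle,\ [3,1];\\
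&[0,1],\ \langle0,1\rangle,\ [0,2],\ \langle0,2\rangle,\ [1,2],\ \langle1,2\rangle,\ [1,3].
\end{aligned}$$
Modulo 3, their interior nodes are distinct from each other and from their ends. Their translates by $3\mathbb Z^2$ form a subdivision of the honeycomb in which all branch nodes are black. Hence our graph has a subdivision in the honeycomb with all original nodes black. One can be found by exhaustive search in time depending only on $k$.

Make each interior black node of a subdivided arc a new network node, with domain $[N]$ and with the identity as its labeling on both incident arcs. This replaces an inequality by a chain of inequalities, so it preserves the existence of feasible and of exact assignments. □

**Two Bipartite Graphs.** Fix $\ell\ge3$ and a network $\Gamma$ of maximum degree at most three. We construct graphs $H_0$ and $H_1$ out of independent sets called *blocks*.

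*Selection*: Each node $u$ has $\ell$ *point blocks* $P_{u,1},\dots,P_{u,\ell}$, each a copy of $[n_u]$.

*Validation*: A *check block* $R$ has two associated point blocks, its *tail* and its *head*. It also has labelings $f$ of the tail and $g$ of the head, and an *offset* $\delta\in\{0,1\}$. A vertex $s\in R$ is adjacent to
$$z\text{ in the tail}\iff s+\delta\le f(z),\qquad z'\text{ in the head}\iff g(z')\le s-1. \tag{2}$$
There are two types of check blocks.

- The *ring block* $R_{u,j}$ is a copy of $[n_u]$. It has tail $P_{u,j}$, head $P_{u,j+1}$ (indices modulo $\ell$), and identity labelings. Its offset is $0$ in $H_0$ and $1$ in $H_1$.
- The *link block* of an arc $uv$ is a copy of $[N]$, with labelings $f_{uv},g_{uv}$ and offset $0$. Its tail is a point block of $u$ and its head is a point block of $v$. No point block is used by two links.

*Guards*: To *guard* a set of vertices is to add two new vertices, each with exactly that set as its open neighborhood. In $H_1$, guard every point block and every ring block. In $H_0$, add a hub adjacent to all vertices of all point blocks, and guard the hub and every point block. The numbers of guarded sets in $H_0$ and $H_1$ are
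$$k_0=\ell\,|V(\Gamma)|+1\qquad\text{and}\qquad k_1=2\ell\,|V(\Gamma)|.$$

**Lemma 3.** *If $\Gamma$ has an exact assignment, then $H_0$ has a connected dominating set of size $k_0$, and $H_1$ has a perfect code of size $k_1$. If either $H_i$ has a dominating set of size at most $k_i$, then $\Gamma$ has a feasible assignment.*

*Proof.* Let $z$ be in the tail and $z'$ in the head of a check block. By (2), the vertices $s$ of this block that are adjacent to neither of them are those with
$$f(z)-\delta<s\le g(z'). \tag{3}$$
If $f(z)=g(z')$, no vertex of the block is adjacent to both.

Given an exact assignment, choose $z_u$ in every point block of $u$. Then every vertex in a check block of offset $0$ is dominated exactly once. In $H_0$, adding the hub gives a connected dominating set.

In $H_1$, choose also $z_u$ in every ring block of $u$. By (3), this is the only vertex of that block with no chosen neighbor, and the others have exactly one. A vertex $z\in P_{u,j}$ is adjacent to the chosen vertex of $R_{u,j}$ exactly when $z>z_u$, and to that of $R_{u,j-1}$ exactly when $z<z_u$. Each guard has exactly one chosen neighbor. So the chosen set is a perfect code.

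For the reverse direction, let $D$ be a dominating set of $H_i$ with $|D|\le k_i$. For each guarded set, $D$ contains one of its vertices or both of its guards. By counting, $D$ consists of exactly one vertex from each guarded set. In particular, a check block of offset $\delta$ contains exactly $\delta$ vertices of $D$.

Let $z,z'$ be the vertices of $D$ in the tail and head of this block. If $f(z)<g(z')$, then at least $\delta+1$ vertices of the block satisfy (3), and one of them is undominated. Hence $f(z)\ge g(z')$ for every check block. The ring blocks now force a common value $z_u$ in all point blocks of $u$, and the link blocks show that these values are feasible. □

A perfect code is an independent dominating set. By Lemmas 2 and 3, it remains only to represent $H_0$ and $H_1$. Both graphs are bipartite. The *lower* side consists of the point blocks and the guards of ring blocks or of the hub. The *upper* side consists of the check blocks, the hub, and the guards of point blocks.

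**Lemma 4.** *If $\Gamma$ is hexagonal and $\ell=3$, the links can be attached so that $H_0$ and $H_1$ are co-unit 3-track interval graphs.*

*Proof.* We first give each block a position in the honeycomb. Place

- $P_{u,d}$ at $2u+e_d-e_1$;
- $R_{u,d}$ at $2u+e_d+e_{d+1}-e_1$;
- the link of an arc with white node $w$ at $2w-e_1$.

If $u$ is an end of this arc and $w=u+e_d$, attach the link to $P_{u,d}$. Reducing coordinates modulo 2 shows that all positions are distinct. Point blocks have black positions, and each check block has a white position adjacent to those of its tail and head.

Next we give each vertex $y$ of a block three integers $\lambda_d(y)\in[-N-1,N+1]$. Suppose that a point block $P$ is at $p$ and a check block $R$ is at $p+e_d$. For $z\in P$ and $s\in R$, set
$$(\lambda_d(z),\lambda_d(s))=\begin{cases}(-f(z),\,-s-\delta)&\text{if $P$ is the tail of $R$},\\ (g(z),\,s-1)&\text{if $P$ is the head of $R$},\\ (1,0)&\text{otherwise}.\end{cases}$$
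Then $z$ and $s$ are adjacent exactly when $\lambda_d(z)\le\lambda_d(s)$. No value is defined in two ways, because each honeycomb node has only one edge in each direction. Set the undefined values to $0$. A guard of a block takes the position of that block. Its three values are $N+1$ if it is upper and $-N-1$ if it is lower.

Let $K=2N+3$, and let $Q$ be an integer greater than the difference between any two coordinates of the positions used. For a vertex $y$ at position $p$, define $X(y)\in\mathbb Z^3$ by
$$X_d(y)=K(Qp_{d+1}+p_{d+2})+\lambda_d(y).$$
We claim that a lower vertex $y$ at $p$ and an upper vertex $y'$ at $q$ are adjacent exactly when $X(y)\le X(y')$ in all coordinates. Since positions have coordinate sum $0$ or $1$, there are three cases.

1. Some $q_i<p_i$. Then the vertices are nonadjacent, and $X_{i-1}(y')<X_{i-1}(y)$.
2. $q=p$. Then one vertex guards the block of the other, and $X(y)\le X(y')$.
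3. $q=p+e_d$. Then $y$ is in a point block and $y'$ is in a check block. The inequality holds in coordinates $d+1$ and $d+2$. In coordinate $d$ it reads $\lambda_d(y)\le\lambda_d(y')$, which is the condition for adjacency.

In $H_0$, give the hub and its guards a common vector that exceeds all other vectors in every coordinate. The claim then holds for them too.

Finally, take $L$ greater than the difference between any two of the numbers $X_d(y)$. On track $d$, give a lower vertex $y$ the interval $I(X_d(y))$, and an upper vertex $y'$ the interval $I(X_d(y')+L)$. Vertices on the same side intersect. Vertices on opposite sides are disjoint on all three tracks exactly when $X(y)\le X(y')$. □

**Lemma 5.** *If $\ell=6$, the links can be attached so that $H_0$ and $H_1$ are co-unit 2-interval graphs.*

*Proof.* We first represent lower vertices by points of the plane and upper vertices by closed axis-parallel strips, so that adjacency becomes containment.

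Attach links only to $P_{u,2},P_{u,3},P_{u,4}$. Call $R_{u,1},\dots,R_{u,4}$ *vertical*, and call $R_{u,5}$, $R_{u,6}$, and all links *horizontal*. Viewed as arcs from tail to head, the vertical blocks form vertex-disjoint directed paths, and so do the horizontal ones. So there are two numberings $\xi,\eta$ of the point blocks by $1,2,\dots$ such that $\xi$ increases by one along every vertical arc, and $\eta$ increases by one along every horizontal arc.

Let $K=N+1$. We place the vertices as follows.

- A vertex $z\in P$ is the point $(K\xi(P)+z,\ K\eta(P)+\varphi(z))$. Here $\varphi$ is the labeling of $P$ in its link, or the identity if $P$ has no link.
- A vertex $s$ of a vertical block with tail $P$ and offset $\delta$ is the strip $s+\delta\le x-K\xi(P)\le K+s-1$. For a horizontal block, use $y$ and $\eta$ instead.
- The guards of $P$ are copies of the strip $1\le x-K\xi(P)\le N$. The strip $1\le y-K\eta(P)\le N$ would serve equally well.
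- The guards of a ring block with tail $P$ are copies of the point $(K\xi(P)+K,\,0)$ if the block is vertical, and of $(0,\,K\eta(P)+K)$ if it is horizontal.
- The hub is a vertical strip containing all points. Its guards are copies of $(0,0)$.

Among the point blocks, a strip of a check block can meet only the tail and the head, and there containment is exactly (2). The guard points have both coordinates divisible by $K$, and each lies in exactly the strips that it guards. So containment agrees with adjacency.

Now consider any points and strips whose defining coordinates lie in $[0,B]$, and let $L=2B+1$. Use the following unit 2-intervals:
$$\begin{array}{ll}
\text{point }(x,y):& I(L+x)\ \cup\ I(3L+B+y),\\
\text{strip } l\le x\le r:& I(l)\ \cup\ I(2L+r),\\
\text{strip } l\le y\le r:& I(2L+B+l)\ \cup\ I(4L+B+r).
\end{array}$$
The 2-intervals of any two points intersect. So do those of any two strips, since each has an interval starting in $[2L,2L+2B]$. The 2-intervals of a point and a vertical strip are disjoint exactly when $l\le x\le r$. For a horizontal strip, they are disjoint exactly when $l\le y\le r$. □

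Both representations are computable in FPT time, so Theorem 3 follows.

**Proof of Theorem 6.** The reductions of Section 2 take polynomial time and have parameter $O(k)$. They cover every case except IDS in co-2-interval graphs.

For that case, let $\Gamma$ have $k$ nodes with domains $V_1,\dots,V_k$ and no arcs. Represent $H_1$ by points and strips as in Lemma 5, using horizontal guards for the blocks $P_{i,3}$ and vertical guards for the other point blocks. For each $i<j$ and each nonadjacent pair $u\in V_i$, $v\in V_j$, add a *test point* with the $x$-coordinate of $u\in P_{i,3}$ and the $y$-coordinate of $v\in P_{j,6}$. No test point lies in a guard strip. By the last paragraph of the proof of Lemma 5, the resulting graph is a co-unit 2-interval graph. We take the parameter $12k$.

Suppose that $z_1,\dots,z_k$ is a clique, and take the corresponding perfect code of $H_1$. It dominates each $u\ne z_i$ in $P_{i,3}$ by a vertical strip, and each $v\ne z_j$ in $P_{j,6}$ by a horizontal strip. So it also dominates every test point.

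Conversely, let $D$ be an independent dominating set of size at most $12k$. As in Lemma 3, $D$ consists of one vertex from each guarded set, with a common value $z_i$ in the point blocks of node $i$. If $z_i$ and $z_j$ were nonadjacent, their test point would lie in a strip of $D$. That strip would also contain the chosen point of $P_{i,3}$ or of $P_{j,6}$, contradicting independence. □

## 4 Polynomial Cases

We prove the three parts of Theorem 4 in order. From now on, $n$ is the number of vertices.

**Complements of Unit 2-Track Interval Graphs.** A vertex ordering has *mim-width* at most $w$ if, for every split into a prefix $A$ and a suffix $B$, the bipartite graph of edges between $A$ and $B$ has no induced matching with more than $w$ edges. Given such an ordering, one can find in time $n^{O(w)}$ a minimum dominating set, a minimum independent dominating set, and a perfect code if there is one [1, 6]. The same holds for a minimum connected dominating set [4]. All perfect codes of a graph have the same size, since each is a minimum dominating set. Part 1 therefore follows from the next lemma.

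**Lemma 6.** *Suppose that each vertex $v$ of a 2-track interval graph has the interval $(x_v,x_v+1)$ on track 1. Order the vertices by the fractional part of $x_v$, breaking ties by increasing $x_v$. In the complement, this ordering has mim-width at most 13.*

*Proof.* Fix a prefix $A$ and the remaining suffix $B$. By the choice of the ordering, $a\in A$ and $b\in B$ meet on track 1 exactly when
$$\lfloor x_b\rfloor\in\{\lfloor x_a\rfloor-1,\ \lfloor x_a\rfloor\}. \tag{4}$$
Let $a_1b_1,\dots,a_mb_m$ be an induced matching across this split in the complement, with $a_i\in A$. Thus $a_i$ and $b_j$ are disjoint on both tracks if and only if $i=j$.

Write $\alpha_i=\lfloor x_{a_i}\rfloor$ and $\beta_i=\lfloor x_{b_i}\rfloor$. By (4), the integers $\alpha_i-1,\alpha_i,\beta_i$ are distinct. Mark each integer independently with probability $1/3$. Keep the index $i$ if $\beta_i$ is marked and neither $\alpha_i-1$ nor $\alpha_i$ is marked. Each index is kept with probability $4/27$, so some marking keeps at least $4m/27$ indices.

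For distinct kept indices $i,j$, the vertices $a_i$ and $b_j$ are disjoint on track 1 by (4), so they meet on track 2. Let $l(\cdot)$ and $r(\cdot)$ denote endpoints on track 2. If $a_i$ lies to the left of $b_i$ there, and $a_j$ to the left of $b_j$, then
$$r(a_i)\le l(b_i)<r(a_j)\le l(b_j)<r(a_i),$$
which is impossible. So at most one kept index has $a_i$ to the left of $b_i$. By symmetry, at most one has $a_i$ to the right of $b_i$. Hence $4m/27\le2$ and $m\le13$. □

**Dominating Clique in 2-Track Interval Graphs.** The proof of the next lemma begins with the two-point piercing theorem of Gyárfás and Lehel [14], whose short argument we include.

**Lemma 7.** *Let $K$ be a dominating clique in a 2-track interval graph. After possibly exchanging the tracks, there are a set $K_0\subseteq K$ with $|K_0|\le6$ and a point $p$ on track 1 with the following property. Every vertex not dominated by $K_0$ meets, on track 2, a member of $K$ that contains $p$.*

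*Proof.* Call two members of $K$ a *split pair* if they are disjoint on track 2. They then meet on track 1, where their union is an interval, the *span* of the pair. Two split pairs with disjoint spans would induce a 4-cycle in the interval graph of track 2, which is impossible. By the Helly property of intervals, some point $p$ lies in all spans.

Let $A$ be the set of members of $K$ that contain $p$, and let $B=K\setminus A$. Since $B$ contains no split pair, its members share a point on track 2. Let $J_A$ be the union of $A$ on track 1, and let $J_B$ be the union of $B$ on track 2. Each of these is empty or an interval, and is the union of the intervals of at most two members.

Either every member of $K$ meets $J_A$, or every member meets $J_B$. Indeed, if $b$ misses $J_A$, then $b\in B$ and all members of $A$ meet $b$ on track 2. The two cases are symmetric, so assume the first.

Form $K_0$ from at most two members that cover $J_A$, at most two that cover $J_B$, and the two members of $K$ that reach farthest left and farthest right on track 1. Then $K_0$ covers $J_B$ and the whole union of $K$ on track 1. A vertex not dominated by $K_0$ must therefore meet a member of $A$ on track 2. □

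The algorithm tries both orders of the tracks, all cliques $K_0$ of size at most six, and all $O(n)$ combinatorially different points $p$. Call a vertex outside $K_0$ *eligible* if it contains $p$ and is adjacent to all of $K_0$. Any set of eligible vertices forms a clique together with $K_0$.

We find a smallest set of eligible vertices that meets, on track 2, every vertex not dominated by $K_0$. This is done greedily: take the unmet interval with the leftmost right endpoint, and choose an eligible interval that meets it and reaches farthest right. This choice meets every unmet interval that any alternative would meet, so the greedy set is optimal. If no eligible interval is available, the trial fails. By Lemma 7, the smallest clique found over all trials is a minimum dominating clique. This proves Part 2.

**Dominating Clique in Complements of Unit $t$-Interval Graphs.** A unit interval meets at most two pairwise disjoint unit intervals. So a unit $t$-interval is disjoint from at least one of any $2t+1$ pairwise disjoint unit $t$-intervals. In the complement, every clique of size $2t+1$ is therefore dominating. Hence a minimum dominating clique, if one exists, has at most $2t+1$ vertices, and exhaustive search takes time $n^{2t+O(1)}$. This proves Part 3.

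## 5 W[1]-membership with $t$ as a Parameter

To prove Theorem 5 we use the machine characterization of W[1] [11]. It suffices to give a random access machine that first runs a deterministic phase, with time, memory, and register values bounded by $f(k+t)\,n^{O(1)}$, and then runs at most $g(k+t)$ further steps in which it may guess numbers. Here $f$ and $g$ are computable. As in [3, 16, 17], we guess a solution and check it by table lookups. We keep the table small by using a range structure in the style of Bentley and Maurer [2].

Make the $M=2nt$ interval endpoints distinct without changing the graph, and replace them by their ranks. Each vertex becomes a point of $[M]^d$, where $d=2t$.

*Preprocessing*: Write ranks with $d$ digits in base $b=\lceil(M+1)^{1/d}\rceil$. A *basic range* is obtained by fixing some initial digits, restricting the next digit to an interval, and leaving the remaining digits free. Every range of consecutive ranks is a union of at most $2d$ basic ranges. We tabulate such a decomposition for each of the $O(M^2)$ ranges.

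A rank lies in at most $db^2$ basic ranges. So a vertex lies in at most
$$(db^2)^d\le(4d)^d(M+1)^2$$
products of $d$ basic ranges. We store all products that contain a vertex in a trie of depth $d$, whose nodes are arrays indexed by basic ranges. This takes time and space $f(t)\,n^{O(1)}$. Afterwards, at most $(2d)^d$ searches in the trie decide whether a given box contains a vertex.

*Verification*: Guess a set $D$ of at most $k$ vertices. Its endpoints divide $[M]$ into at most $4kt+1$ ranges, namely the endpoints themselves and the gaps that they leave. The products of these ranges divide $[M]^d$ into at most $(4kt+1)^d$ boxes.

The box of a vertex determines every comparison between its endpoints and those of $D$. It therefore determines whether the vertex belongs to $D$, and which members of $D$ it intersects. Call a box *bad* if these comparisons describe a vertex outside $D$ with no neighbor in $D$, in the graph or in its complement as appropriate. Then $D$ is dominating exactly when all bad boxes are empty.

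We check this with the trie, and then check any required condition on the subgraph induced by $D$. The number of steps depends only on $k+t$, which proves Theorem 5. □

## 6 Concluding Remarks

Theorem 1 falls short of a full classification in two entries: IDS and PC in co-2-track interval graphs. Both problems belong to W[1] there, and both become polynomial if one track has unit intervals. Both become W[1]-hard, even for unit intervals, if a third track is added or if the two intervals are placed on a common line. The question for IDS can be stated without complements: is it fixed-parameter tractable to decide whether a 2-track interval graph has a maximal clique with at most $k$ vertices?

Our reduction for co-unit 3-track interval graphs passes through a planar grid and increases the parameter at least quadratically. It therefore does not give the tight bound of Theorem 6, and the optimal exponent in that class remains to be determined.
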